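\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{A Short Proof of Magnetic Relaxation for a Voigt--MHD System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Constantin and Pasqualotto that a viscous, non-resistive Voigt--MHD system relaxes to magnetohydrostatic (MHS) equilibria. The proof combines the energy identity with one integration of the momentum equation in time. It is the same on the torus and in bounded domains, and it shows that every limit point of the magnetic field is an equilibrium. Two examples show that the original statements need correction, concerning the integrability of the pressure for weak regularizations and the nontriviality of the limit in bounded domains.
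\end{abstract}

\maketitle

\section{Introduction}

A magnetohydrostatic (MHS) equilibrium is a divergence-free vector field $B$ such that $B\cdot\nabla B$ is a gradient. Equivalently, it is a steady solution of the incompressible Euler equations. Magnetic relaxation~\cite{moffatt} looks for such fields by letting viscosity drain the energy of a perfectly conducting fluid.

For the magnetohydrodynamics (MHD) equations themselves~\cite{nunez,lm}, and for Moffatt's relaxation equations~\cite{bfv}, the energy does not give enough compactness to pass to the limit in $B\cdot\nabla B$. Constantin and Pasqualotto~\cite{cp} recovered compactness by means of a Voigt regularization, and obtained equilibria from arbitrary initial data. Their scheme has been tested numerically in~\cite{hhbb,bhb}. Other dynamical constructions of equilibria are given in~\cite{ajps,cl}.

Let $\Omega$ be the torus $\T^3$ or a smooth bounded domain in $\R^3$. Let $\PP$ be the Leray projector and $A=\PP(-\Delta)$ the Stokes operator, acting on mean-free fields in the first case and with Dirichlet conditions in the second. We write $V^s=D(A^{s/2})$, with inner product $(f,g)_s=(A^{s/2}f,A^{s/2}g)_{L^2}$ and norm $\|\cdot\|_s$. For fixed $\alpha\ge1$ and $\nu>0$, the system of~\cite{cp} is
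\begin{align}
&\p_tA^\alpha u+\PP(u\cdot\nabla u-B\cdot\nabla B)+\nu Au=0,\label{v1}\tag{VMHD-1}\\
&\p_tA^\alpha B+\PP(u\cdot\nabla B-B\cdot\nabla u)=0,\label{v2}\tag{VMHD-2}\\
&(u,B)|_{t=0}=(u_0,B_0).\label{v3}\tag{VMHD-3}
\end{align}

The proof in~\cite{cp}, which is the only earlier one we know, finds times at which every term of~\eqref{v1} other than the magnetic one is small. This takes a second energy estimate, for $\p_tu$. On the torus it comes from the time-differentiated equation and Gr\"onwall's inequality. In bounded domains it comes from a different computation within a Galerkin scheme. A dyadic selection of times and a proof that $u$ decays then complete the argument.

We need none of these steps. The total dissipation is finite, so on a late time interval of length $T$ the magnetic force is almost constant and the other forces are almost negligible. The velocity therefore changes by about $T$ times the magnetic force. Since the velocity is bounded and $T$ is arbitrary, the force tends to zero.

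This reasoning is in the spirit of LaSalle's invariance principle~\cite{lasalle} and Barb\u{a}lat's lemma~\cite{barbalat}, although neither is invoked. The treatment of Voigt systems as ordinary differential equations comes from~\cite{clt,lt} and is used for periodic well-posedness in~\cite{cp}. The control of $\p_tB$ by $u$, the modified helicity, and the use of a virial identity to exclude force-free limits are also from~\cite{cp}.

We now state the results, beginning with the main one. Set
\[
p_\alpha=\frac{3}{4-2\alpha}\quad\text{if }1\le\alpha<\frac54,\qquad\qquad p_\alpha=2\quad\text{if }\alpha\ge\frac54 .
\]

\begin{theorem}[Relaxation, periodic case]\label{thm:per}
Let $\Omega=\T^3$, $\alpha\ge1$ and $u_0,B_0\in V^\alpha$. Then \eqref{v1}--\eqref{v3} has a unique solution $(u,B)\in C^1([0,\infty);V^\alpha\times V^\alpha)$, and this solution is bounded in $V^\alpha\times V^\alpha$. Every sequence of times tending to infinity has a subsequence $t_n$ for which there is $B_\infty\in V^\alpha$ such that
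\begin{enumerate}
\item $B(t_n)\to B_\infty$ weakly in $V^\alpha$ and strongly in $V^\gamma$ for all $\gamma<\alpha$;
\item $B_\infty\cdot\nabla B_\infty=\nabla q_\infty$ in $L^{p_\alpha}$, for a mean-free pressure $q_\infty\in W^{1,p_\alpha}(\Omega)$.
\end{enumerate}
The potential $\Psi=\curl A^{-1}B$ belongs to $L^\infty(0,\infty;V^{\alpha+1})$ and satisfies $\curl\Psi=B$. The modified helicity
\[
\HH[B]=\int_{\T^3}B\cdot(-\Delta)^\alpha\Psi\de x=(B,\Psi)_\alpha
\]
is constant in time, and $\HH[B_\infty]=\HH[B_0]$. In particular, $B_\infty\ne0$ if $\HH[B_0]\ne0$.
\end{theorem}

\begin{theorem}[Relaxation, bounded domain case]\label{thm:bdd}
Let $\Omega$ be a smooth bounded domain, $\alpha\ge1$ and $u_0,B_0\in V^\alpha$. The assertions of Theorem~\ref{thm:per} up to and including {\rm(1)} and {\rm(2)} hold, so that $\PP(B_\infty\cdot\nabla B_\infty)=0$. Moreover, if $(\curl B_\infty)\times B_\infty=0$, then $B_\infty=0$. Thus a nonzero limit is never a Beltrami field.
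\end{theorem}

These statements strengthen Theorems 1.1 and 1.2 of~\cite{cp} (we refer throughout to the arXiv version), in that the sequence of times is arbitrary. They depart from those theorems in two other places.

First, \cite[Theorem 1.1]{cp} asserts that the steady equation holds in $L^2$, with $q_\infty\in\dot H^1$, for all $\alpha\ge1$. Theorem~\ref{thm:per} gives this for $\alpha\ge5/4$. For smaller $\alpha$ the assertion is false, and our exponent is optimal.

\begin{proposition}\label{prop:rough}
Let $1\le\alpha<5/4$. On the torus, and in any smooth bounded domain, there is a time-independent solution $(0,B_0)$ of \eqref{v1}--\eqref{v2} with $B_0\in V^\alpha$ and $B_0\cdot\nabla B_0\notin L^m$ for every $m>p_\alpha$. In particular, $B_0\cdot\nabla B_0\notin L^2$.
\end{proposition}

Second, the last sentence of \cite[Theorem 1.2]{cp} asserts that $B_\infty\ne0$ in a bounded domain if $\alpha=1$ and $B_0$ has a magnetic potential $\Psi_0$ with $\int_\Omega AB_0\cdot\Psi_0\de x\ne0$. That sentence does not specify boundary conditions for $\Psi_0$. It is false for divergence-free potentials tangent to the boundary.

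\begin{proposition}\label{prop:zero}
Let $\alpha=1$ and let $\Omega=\{(r-2)^2+z^2<1\}$ in cylindrical coordinates. There are $B_0\in D(A)$ and a divergence-free $\Psi_0\in H^1(\Omega)$, tangent to $\p\Omega$, such that $\curl\Psi_0=B_0$ and $\int_\Omega AB_0\cdot\Psi_0\de x\ne0$, while the solution with data $(0,B_0)$ satisfies $B(t)\to0$ weakly in $V^1$ as $t\to\infty$.
\end{proposition}

\begin{remark}
The argument for that sentence in~\cite{cp} works with the narrower class $\Psi_0\in D(A)$. For this class we neither prove nor disprove the assertion. Remark~\ref{rem:gap} shows that the identity on which that argument rests fails in general.
\end{remark}

The two propositions are proved in the appendices. They play no role in the proofs of the theorems.

\section{Relaxation on the torus}\label{sec:per}

\subsection{Setup}\label{sec:setup}
This subsection applies to both kinds of domain. Let $\VV$ be the space of smooth divergence-free fields, mean-free on the torus and compactly supported in a bounded domain. We use three textbook facts; see~\cite{cf} and~\cite[Section III.1]{galdi}.
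\begin{itemize}
\item[(a)] For $s\ge0$ we have $\VV\subset V^s\subset H^s(\Omega)$, the second inclusion being continuous. The embedding $V^s\subset V^\gamma$ is compact for $\gamma<s$. The space $V^1$ is the closure of $\VV$ in $H^1$, and $\|f\|_1=\|\nabla f\|_{L^2}$.
\item[(b)] The form $b(f,g,w)=\int_\Omega(f\cdot\nabla g)\cdot w\de x$ is bounded on $V^1\times V^1\times V^1$, by H\"older's inequality and $H^1\subset L^4$. It satisfies $b(f,g,w)=-b(f,w,g)$.
\item[(c)] (De Rham.) Let $f\in L^p(\Omega)$, $1<p<\infty$, be orthogonal to $\VV$, and mean-free if $\Omega=\T^3$. Then $f=\nabla q$ for a mean-free $q\in W^{1,p}(\Omega)$.
\end{itemize}

Since $\alpha\ge1$, fact (b) and the Riesz representation theorem define $N(f,g)=A^{-\alpha}\PP(f\cdot\nabla g)\in V^\alpha$ by
\[
(N(f,g),w)_\alpha=b(f,g,w)\qquad\text{for all }w\in V^\alpha ,
\]
and we have
\begin{equation}\label{eq:bounds}
\|N(f,g)\|_\alpha\le C\|f\|_1\|g\|_1,\qquad \|A^{1-\alpha}f\|_\alpha=\|f\|_{2-\alpha}\le C\|f\|_1,\qquad \|f\|_1\le C\|f\|_\alpha .
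\end{equation}
With a prime for the time derivative, \eqref{v1}--\eqref{v2} read
\begin{equation}\label{eq:ode}
u'=N(B,B)-N(u,u)-\nu A^{1-\alpha}u,\qquad B'=N(B,u)-N(u,B).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:per}}
There are four steps, and only the last one uses periodicity. Put $M^2=\|u_0\|_\alpha^2+\|B_0\|_\alpha^2$. Constants $C$ depend only on $\Omega$, $\alpha$, $\nu$ and $M$.

\medskip
\noindent{\bf Step 1.} \emph{Existence and energy.}
By~\eqref{eq:bounds}, the right-hand side of~\eqref{eq:ode} is Lipschitz on bounded subsets of $V^\alpha\times V^\alpha$. Picard's theorem gives a unique $C^1$ solution, which continues as long as it stays bounded. Any distributional solution that is bounded in $V^\alpha\times V^\alpha$ solves the integral form of~\eqref{eq:ode}, and so coincides with this one.

Take the $V^\alpha$ inner products of the two equations with $u$ and $B$, and add. The cubic terms cancel by the antisymmetry of $b$, leaving
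\begin{equation}\label{eq:energy}
\|u(t)\|_\alpha^2+\|B(t)\|_\alpha^2+2\nu\int_0^t\|u(s)\|_1^2\de s=M^2 .
\end{equation}
Hence the solution is global and bounded, and $\int_0^\infty\|u\|_1^2\de s<\infty$.

\medskip
\noindent{\bf Step 2.} \emph{The magnetic force tends to zero.}
Let $F=N(B,B)$, so that $F'=N(B',B)+N(B,B')$. In~\eqref{eq:ode}, every term of $u'-F$ and of $B'$ contains a factor $u$. By~\eqref{eq:bounds} and~\eqref{eq:energy}, therefore,
\[
\|u'-F\|_\alpha+\|F'\|_\alpha\le C\|u\|_1 .
\]
For $t\ge0$ and $T>0$, integrating $u'=F+(u'-F)$ and integrating the term $F$ by parts gives
\[
u(t+T)-u(t)=TF(t)+\int_t^{t+T}\big[(t+T-s)F'(s)+(u'-F)(s)\big]\de s .
\]
The left-hand side has norm at most $2M$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:key}
\|F(t)\|_\alpha\le\frac{2M}{T}+C\,\frac{1+T}{\sqrt T}\Big(\int_t^\infty\|u(s)\|_1^2\de s\Big)^{1/2}.
\end{equation}
Letting first $t\to\infty$ and then $T\to\infty$, we obtain $\|F(t)\|_\alpha\to0$ as $t\to\infty$.

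\medskip
\noindent{\bf Step 3.} \emph{Passage to the limit.}
By~\eqref{eq:energy} and (a), every sequence of times tending to infinity has a subsequence $t_n$ for which (1) holds. Write $B_n=B(t_n)$. For $\varphi\in\VV$, the convergence $B_n\to B_\infty$ in $L^2$ and Step 2 give
\[
b(B_\infty,B_\infty,\varphi)=-b(B_\infty,\varphi,B_\infty)=-\lim_{n\to\infty}b(B_n,\varphi,B_n)=\lim_{n\to\infty}(F(t_n),\varphi)_\alpha=0 .
\]
With $a=\min(\alpha,5/4)$, Sobolev embedding gives $B_\infty\in L^{6/(3-2a)}$ and $\nabla B_\infty\in L^{6/(5-2a)}$. Hence $B_\infty\cdot\nabla B_\infty$ lies in $L^{3/(4-2a)}=L^{p_\alpha}$. It is mean-free, being the divergence of $B_\infty\otimes B_\infty$. Now (c) yields (2).

\medskip
\noindent{\bf Step 4.} \emph{Helicity.}
On the torus, $\curl$ is symmetric, commutes with $A$, and satisfies $\curl^2=A$ on divergence-free fields. Thus $K=\curl A^{-1}$ is symmetric on $V^\alpha$, with $\curl Kf=f$ and $\|Kf\|_{s+1}=\|f\|_s$. This gives the stated properties of $\Psi=KB$. Since $B\cdot\nabla u-u\cdot\nabla B=\curl(u\times B)$,
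\[
\frac{\mathrm d}{\mathrm dt}(B,KB)_\alpha=2(B',\Psi)_\alpha=2\int_{\T^3}\curl(u\times B)\cdot\Psi\de x=2\int_{\T^3}(u\times B)\cdot B\de x=0 .
\]
Finally, $\|KB_n-KB_\infty\|_\alpha=\|B_n-B_\infty\|_{\alpha-1}\to0$, while $B_n\to B_\infty$ weakly in $V^\alpha$. Therefore $\HH[B_\infty]=\lim\HH[B_n]=\HH[B_0]$. \qed

\section{Relaxation in bounded domains}

\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
Steps 1--3 of Section~\ref{sec:per} apply word for word. For the last assertion we use the classical virial identity (compare~\cite{vainshtein,cp}). If $f\in\VV$, one integration by parts gives
\[
\int_\Omega x\cdot\big((\curl f)\times f\big)\de x=\int_\Omega x\cdot\Big(f\cdot\nabla f-\frac12\nabla|f|^2\Big)\de x=\Big(-1+\frac32\Big)\int_\Omega|f|^2\de x .
\]
Both sides are continuous in $H^1$, so the identity holds for all $f\in V^1$. Taking $f=B_\infty$ finishes the proof.
\end{proof}

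\appendix

\section{Proof of Proposition~\ref{prop:rough}}

We use Gavrilov's theorem~\cite{gavrilov}: there is a nonzero divergence-free $G\in C_c^\infty(\R^3;\R^3)$ with $G\cdot\nabla G=\nabla\pi$ for a smooth function $\pi$. After rescaling and subtracting a constant from $\pi$, both are supported in the unit ball. Note that $G\cdot\nabla G\not\equiv0$, because $\int x\cdot(G\cdot\nabla G)\de x=-\int|G|^2\de x$. We superpose disjoint rescaled copies of $G$, a device taken from~\cite{clv}.

Choose disjoint balls in $\Omega$ with centers $x_k$ and radii $r_k=r_04^{-k}$, $k\ge1$, and set
\[
G_k(x)=k^{-2}r_k^{\alpha-3/2}\,G\Big(\frac{x-x_k}{r_k}\Big)\in\VV .
\]
Then $\|G_k\|_0\le Ck^{-2}r_k^{\alpha}$ and $\|G_k\|_2=\|\Delta G_k\|_{L^2}\le Ck^{-2}r_k^{\alpha-2}$. Interpolation gives $\|G_k\|_\alpha\le Ck^{-2}$, so $B_0=\sum_kG_k$ converges in $V^\alpha$.

The field $G_j\cdot\nabla G_k$ vanishes if $j\ne k$, and is the gradient of a compactly supported function if $j=k$. By the continuity of $N$, it follows that $N(B_0,B_0)=0$, so $(0,B_0)$ is a time-independent solution of~\eqref{eq:ode}. On the other hand, for every $k$,
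\[
\|B_0\cdot\nabla B_0\|_{L^m}\ge\|G_k\cdot\nabla G_k\|_{L^m}=k^{-4}\,r_k^{2\alpha-4+3/m}\,\|G\cdot\nabla G\|_{L^m}.
\]
If $m>p_\alpha$, the exponent of $r_k$ is negative and the right-hand side tends to infinity. \qed

\section{Proof of Proposition~\ref{prop:zero}}

The field $h=e_\theta/r$ is smooth on $\overline\Omega$, divergence-free, curl-free and tangent to $\p\Omega$. In particular $h\in V^0$, and we take $B_0=A^{-1}h$. The extension of $B_0$ by zero is a divergence-free field in $H^1(\R^3)$. Let $\Psi_*$ be its Biot--Savart potential, restricted to $\Omega$, and put $\Psi_0=\PP\Psi_*+ch$ with $c\in\R$. Then $\Psi_0\in H^1(\Omega)$ is divergence-free and tangent to $\p\Omega$, and $\curl\Psi_0=B_0$. Also
\[
\int_\Omega AB_0\cdot\Psi_0\de x=\int_\Omega h\cdot\Psi_*\de x+c\int_\Omega|h|^2\de x ,
\]
which is nonzero for all but one value of $c$.

Let $R$ be the reflection in a plane containing the $z$-axis, and set $f^R(x)=Rf(Rx)$. This operation commutes with $A$ and $N$. Hence if $(u,B)$ solves~\eqref{eq:ode}, so does $(u^R,-B^R)$. Since $u_0=0$ and $B_0^R=-B_0$, uniqueness gives $B(t)^R=-B(t)$ for all $t$ and all such $R$.

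Any limit $B_\infty$ in Theorem~\ref{thm:bdd} inherits these symmetries. It is thus invariant under rotations about the axis, which are products of two reflections, and its $r$ and $z$ components vanish. So $B_\infty=\beta(r,z)e_\theta$, with $\beta\in H^1_0$ of the disc $\{(r-2)^2+z^2<1\}$. The field $B_\infty\cdot\nabla B_\infty=-\beta^2e_r/r$ is a gradient, which forces $\p_z(\beta^2)=0$. As $\beta$ vanishes at the ends of almost every vertical chord of the disc, $\beta=0$. All weak limit points of $B(t)$ are therefore zero. \qed

\begin{remark}\label{rem:gap}
Step 7 of the proof of \cite[Theorem 1.2]{cp} evolves $\Psi_0\in D(A)$ by $\p_tA\Psi=\PP(u\times\curl\Psi)$ and relies on the identity $\curl\Psi(t)=B(t)$. This identity can fail even in a ball centered at the origin.

Suppose that it holds. Then $W=\p_t\Psi(0)\in D(A)$ satisfies $AW=\PP(u_0\times B_0)$ and $\curl W=B'(0)\in V^1$, so both $W$ and $\curl W$ vanish on $\p\Omega$. Pairing with $\xi=e_3\times x\in V^0$, we find
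\[
\int_\Omega u_0\cdot(B_0\times\xi)\de x=\int_\Omega AW\cdot\xi\de x=\int_\Omega(\curl\curl W)\cdot\xi\de x=2\int_\Omega e_3\cdot\curl W\de x=0 .
\]
Now take any $\Psi_0\in\VV$ such that $B_0=\curl\Psi_0$ is not invariant under rotations about the $x_3$-axis, and let $u_0=\curl\curl(B_0\times\xi)\in\VV$. The left-hand side then equals $\|\xi\cdot\nabla B_0-B_0\cdot\nabla\xi\|_{L^2}^2>0$, a contradiction.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ajps}
K.~Abe, I.-J. Jeong, F.~Pasqualotto, and N.~Sato.
\newblock MHS equilibria in the non-resistive limit to the randomly forced resistive magnetic relaxation equations.
\newblock Preprint arXiv:2506.08394, 2025.

\bibitem{barbalat}
I.~Barb\u{a}lat.
\newblock Syst\`emes d'\'equations diff\'erentielles d'oscillations non lin\'eaires.
\newblock {\em Rev. Math. Pures Appl.}, 4:267--270, 1959.

\bibitem{bfv}
R.~Beekie, S.~Friedlander, and V.~Vicol.
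\newblock On Moffatt's magnetic relaxation equations.
\newblock {\em Comm. Math. Phys.}, 390(3):1311--1339, 2022.

\bibitem{bhb}
A.~Brown, Y.-M. Huang, and A.~Bhattacharjee.
\newblock Forced reconnection in Voigt-regularized MHD.
\newblock Preprint arXiv:2603.02432, 2026.

\bibitem{clt}
Y.~Cao, E.~M. Lunasin, and E.~S. Titi.
\newblock Global well-posedness of the three-dimensional viscous and inviscid simplified Bardina turbulence models.
\newblock {\em Commun. Math. Sci.}, 4(4):823--848, 2006.

\bibitem{cl}
G.~Ciampa and R.~Luc\`a.
\newblock Magnetic relaxation for the MHD equations via the stable manifold method.
\newblock Preprint arXiv:2607.21328, 2026.

\bibitem{cf}
P.~Constantin and C.~Foias.
\newblock {\em Navier--Stokes Equations}.
\newblock University of Chicago Press, 1988.

\bibitem{clv}
P.~Constantin, J.~La, and V.~Vicol.
\newblock Remarks on a paper by Gavrilov: Grad--Shafranov equations, steady solutions of the three dimensional incompressible Euler equations with compactly supported velocities, and applications.
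\newblock {\em Geom. Funct. Anal.}, 29(6):1773--1793, 2019.

\bibitem{cp}
P.~Constantin and F.~Pasqualotto.
\newblock Magnetic relaxation of a Voigt--MHD system.
\newblock {\em Comm. Math. Phys.}, 402(2):1931--1952, 2023. arXiv:2208.11109.

\bibitem{galdi}
G.~P. Galdi.
\newblock {\em An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}.
\newblock Springer, second edition, 2011.

\bibitem{gavrilov}
A.~V. Gavrilov.
\newblock A steady Euler flow with compact support.
\newblock {\em Geom. Funct. Anal.}, 29(1):190--197, 2019.

\bibitem{hhbb}
Y.-M. Huang, J.~K.~J. Hew, A.~Brown, and A.~Bhattacharjee.
\newblock Computation of magnetohydrodynamic equilibria with Voigt regularization.
\newblock {\em Phys. Plasmas}, 32(6):062507, 2025.

\bibitem{lt}
A.~Larios and E.~S. Titi.
\newblock On the higher-order global regularity of the inviscid Voigt-regularization of three-dimensional hydrodynamic models.
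\newblock {\em Discrete Contin. Dyn. Syst. Ser. B}, 14(2):603--627, 2010.

\bibitem{lasalle}
J.~P. LaSalle.
\newblock Some extensions of Liapunov's second method.
\newblock {\em IRE Trans. Circuit Theory}, 7:520--527, 1960.

\bibitem{lm}
S.~Lindberg and D.~MacTaggart.
\newblock Relative magnetic helicity under turbulent relaxation.
\newblock Preprint arXiv:2504.12936, 2025.

\bibitem{moffatt}
H.~K. Moffatt.
\newblock Magnetostatic equilibria and analogous Euler flows of arbitrarily complex topology. I. Fundamentals.
\newblock {\em J. Fluid Mech.}, 159:359--378, 1985.

\bibitem{nunez}
M.~N\'u\~nez.
\newblock The limit states of magnetic relaxation.
\newblock {\em J. Fluid Mech.}, 580:251--260, 2007.

\bibitem{vainshtein}
S.~I. Va\u{\i}nshte\u{\i}n.
\newblock Force-free magnetic fields with constant alpha.
\newblock In {\em Topological Aspects of the Dynamics of Fluids and Plasmas}, pages 177--193. Kluwer, Dordrecht, 1992.

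\end{thebibliography}

\end{document}
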